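\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{chunk}[thm]{\hspace*{-1.065ex}}
\numberwithin{equation}{thm}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Hom}{Hom}
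\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

\title[Curves on rational surface singularities]{On the conjecture of Huneke and Wiegand\\ for curves on rational surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of Huneke and Wiegand predicts that $M\otimes_RM^{\ast}$ has torsion whenever $M$ is a non-free, torsion-free module with rank over a one-dimensional local ring $R$. They proved it for quotients of two-dimensional regular local rings, and it is now known to be false for Gorenstein rings in general.

We prove the conjecture, for modules of every rank and in every characteristic, when $R=S/\fa$ is a quotient of a rational surface singularity $S$ and either $R$ is Gorenstein or $\fa$ is principal. It can fail when neither condition holds. The proof rests on two length inequalities, one for endomorphism rings over Artinian Gorenstein quotients of Arf rings, and one for tensor products over rational surface singularities.
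\end{abstract}

\maketitle

\section{Introduction}

All rings in this paper are commutative and Noetherian, and all modules are finitely generated. For an $R$-module $M$ we set $M^{\ast}=\Hom_R(M,R)$, and we write $\ell(M)$ for its length.

Our subject is the range of validity of the following statement.

\begin{conjecture}[Huneke and Wiegand \cite{HW}]\label{HWC}
Over a one-dimensional local ring $R$, a torsion-free module $M$ with rank is free as soon as $M\otimes_RM^{\ast}$ is torsion-free.
\end{conjecture}

Here $M$ has \emph{rank} $r$ if it becomes free of rank $r$ over the total quotient ring of $R$.

Huneke and Wiegand established Conjecture \ref{HWC} for plane curves, that is, for $R=S/(f)$ with $S$ regular of dimension two \cite[3.7]{HW}. Celikbas \cite[1.4]{Ce} allowed $S$ to be singular, at the price of considering only those $M$ with $\pd_S(M)<\infty$. Recently Pham \cite{Ph}, and Christensen, Gerko and Iyengar \cite{CGI}, found counterexamples over Gorenstein domains. It is therefore natural to ask on which singular surfaces the theorem of Huneke and Wiegand survives with no restriction on the module.

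The conjecture holds for all modules over rings of minimal multiplicity \cite[3.6]{HIW}. Most other positive results concern ideals. They cover ideals over Gorenstein rings of multiplicity at most eight, or whose multiplicity is the least possible for a Gorenstein ring \cite[1.3]{HIW}; ideals over equicharacteristic Gorenstein domains of embedding dimension three \cite[5.2]{CGI}; and two-generated monomial ideals over numerical semigroup rings, when the semigroup is a complete intersection \cite{GL}, or is symmetric and generated by a generalized arithmetic sequence \cite{LOP}.

Our main result replaces the regular surface by an arbitrary rational one.

\begin{thm}\label{Main}
Let $S$ be a rational surface singularity and let $R=S/\fa$ be a one-dimensional Cohen-Macaulay ring. Assume one of the following:
\begin{enumerate}[\rm(i)]
\item $R$ is Gorenstein.
\item $\fa$ is principal.
\end{enumerate}
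If $M$ is a non-free, torsion-free $R$-module with rank, then $M\otimes_RM^{\ast}$ has torsion.
\end{thm}

No assumption is made on the characteristic or on the residue field, and $R$ need not be reduced. In both cases the embedding dimension of $R$ is unbounded, and so is the amount by which the multiplicity exceeds it. The conclusion can fail if neither (i) nor (ii) holds; see Example \ref{sharp}.

Each case comes from a length inequality. For (i) we use the first inequality below, together with the fact that a generic hyperplane section of $S$ is an Arf ring.

\begin{thm}\label{Artin}
Let $A$ be an Artinian Gorenstein quotient of a local Arf ring. Then every non-free $A$-module $N$ satisfies
\[
\ell(A)\cdot\ell(\End_A(N))>\ell(N)^2 .
\]
\end{thm}

\begin{thm}\label{Surface}
Let $S$ be a rational surface singularity, let $G$ be a first syzygy of a maximal Cohen-Macaulay $S$-module, and let $X$ be an $S$-module of finite length. Then
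\[
\ell(G\otimes_SX)\geq \rank(G)\cdot\ell(X).
\]
If equality holds, then $G$ is free or $\pd_S(X)<\infty$.
\end{thm}

In case (ii), Theorem \ref{Surface} shows that torsion-freeness of $M\otimes_RM^{\ast}$ forces $M$ or $M^{\ast}$ to have finite projective dimension over $S$. Thus the hypothesis of \cite{Ce} is automatic. Among the consequences of our argument we mention the following; see Corollaries \ref{semigroup} and \ref{stretched}.

\begin{cor}\label{corintro}
Conjecture \ref{HWC} holds for all modules over the following rings.
\begin{enumerate}[\rm(i)]
\item $k[\![\Gamma]\!]$, where $k$ is a field and $\Gamma$ is a symmetric numerical semigroup which is proportionally modular or is generated by an arithmetic sequence.
\item One-dimensional Gorenstein local rings with a stretched Artinian reduction.
\end{enumerate}
\end{cor}

Our methods do not decide Conjecture \ref{HWC} for arbitrary complete intersections.

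Section 2 gathers background, Section 3 contains the proofs of the three theorems, and Section 4 gives applications. The counterexample is in Section 5. In Section 6 we answer a question from \cite{Ce} about another possible source of counterexamples.

\section{Preliminaries}

\begin{chunk}\label{rat}\textbf{Rational surface singularities.}
A \emph{rational surface singularity} is a two-dimensional normal local domain $(S,\fn,k)$ admitting a proper birational map $\pi\colon Y\to\Spec S$ with $Y$ regular and $H^1(Y,\cO_Y)=0$. After blowing up closed points we may, and always do, assume that $\fn\cO_Y$ is invertible \cite[1.2 and 26.1]{Li1}. The closed fibre is then a connected curve; we denote its reduced components by $E_1,\dots,E_n$ and compute degrees over $k$. We use the following facts.
\begin{enumerate}[\rm(i)]
\item $H^0(Y,\cO_Y)=S$, and $H^2(Y,-)$ vanishes on coherent sheaves. Hence the vanishing of $H^1$ passes to quotients, and holds for globally generated sheaves.
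\item A line bundle of degree zero on each $E_i$ is trivial, and one of positive degree on each $E_i$ is ample and globally generated \cite[12.1]{Li1}.
\item The matrix $(E_i\cdot E_j)$ is negative definite \cite[14.1]{Li1}. In particular there is a line bundle $\cO_Y(1)$ of positive degree on each $E_i$.
\item If $Z=\sum z_iE_i$ has rational coefficients and $Z\cdot E_i\leq 0$ for all $i$, then $Z=0$ or all $z_i$ are positive. Indeed, write $Z=Z_+-Z_-$ with $Z_{\pm}$ effective and without common components. Then $Z_-^2\geq Z_+\cdot Z_-\geq0$, so $Z_-=0$. No component outside the support of $Z$ can meet that support, and the fibre is connected.
\item For indeterminates $t=t_1,\dots,t_m$, the ring $S(t)=S[t]_{\fn S[t]}$ is a rational surface singularity, with resolution $Y\times_S\Spec S(t)$, by flat base change.
\end{enumerate}
\end{chunk}

\begin{chunk}\label{arf}\textbf{Arf rings.} (\cite[1.1, 1.10 and 2.2]{Li2})
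Let $(T,\ft)$ be a one-dimensional Cohen-Macaulay local ring. Its blow-up $T'=\bigcup_j(\ft^j:\ft^j)$ is a finite birational extension of $T$, and $\ft T'$ is generated by a non zero-divisor of $T'$. The ring $T$ has minimal multiplicity if and only if $\ft T'=\ft$. It is \emph{Arf} if it has minimal multiplicity, and so does each ring obtained from it by repeatedly blowing up and localizing at a maximal ideal. Thus the localizations of the blow-up of an Arf ring at maximal ideals are Arf. Rings of multiplicity at most two are Arf.
\end{chunk}

\begin{chunk}\label{mult}
If $R$ is a one-dimensional Cohen-Macaulay local ring, $x$ is a parameter, and $P$ is a torsion-free module with rank, then $\ell(P/xP)=\rank(P)\cdot\ell(R/xR)$; see \cite[Section 4.7]{BH}.
\end{chunk}

\begin{chunk}\label{cor} (\cite[11.65]{Ro})
Let $R=S/(f)$, where $f$ is a non zero-divisor of a local ring $S$. For $R$-modules $L$ and $X$ there is a long exact sequence
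\begin{gather*}
\cdots\to\Tor_{j+1}^R(L,X)\to\Tor_{j-1}^R(L,X)\to\Tor_j^S(L,X)\to\Tor_j^R(L,X)\to\cdots\\
\cdots\to\Tor_2^R(L,X)\to L\otimes_RX\to\Tor_1^S(L,X)\to\Tor_1^R(L,X)\to0 .
\end{gather*}
\end{chunk}

\begin{chunk}\label{fpd} (\cite[2.2]{Ya})
If $G$ is maximal Cohen-Macaulay over a local ring $S$ and $\pd_S(X)<\infty$, then $\Tor_j^S(G,X)=0$ for $j\geq1$.
\end{chunk}

\begin{chunk}\label{tr} (\cite[3.9]{Yo})
A free presentation $F_1\to F_0\to M\to0$ over a local ring $R$ gives an exact sequence $0\to M^{\ast}\to F_0^{\ast}\to F_1^{\ast}\to\Tr M\to0$. The module $\Tor_1^R(\Tr M,M)$ is the stable endomorphism ring of $M$, so it vanishes only if $M$ is free.
\end{chunk}

\section{Proof of the main result}

\subsection*{The Gorenstein case}
The idea of reducing modulo a parameter and comparing lengths of endomorphism rings appears, for ideals in embedding dimension three, in \cite[Section 5]{CGI}. There the required estimate is a theorem on pairs of commuting matrices. We obtain ours by induction along blow-ups.

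For a $b\times a$ matrix $d$ over a ring $B$, we set
\[
U(d)=d\cdot\Mat_{a}(B)+\Mat_b(B)\cdot d\ \subseteq\ \Mat_{b\times a}(B).
\]

\begin{lem}\label{tangent}
Let $B$ be a self-injective ring which is a finite algebra over an Artinian local ring $A$, and measure lengths over $A$. If $d$ is a $b\times a$ matrix over $B$ with image $N$, then
\[
\ell(U(d))=(a+b)\,\ell(N)-\ell(\End_B(N)).
\]
\end{lem}

\begin{proof}
The set $d\cdot\Mat_a(B)$ consists of the maps $B^a\to B^b$ with image in $N$, so it has length $a\,\ell(N)$. Since $B$ is self-injective, $\Mat_b(B)\cdot d$ consists of the maps vanishing on $\ker d$. It is isomorphic to $\Hom_B(N,B)^b$, so it has length $b\,\ell(N)$. The intersection of the two sets is $\End_B(N)$.
\end{proof}

Let us say that an Artinian Gorenstein local ring $A$ \emph{satisfies} $(\ast)$ if
\[
\ell(A)\cdot\ell(\End_A(N))>\ell(N)^2\quad\text{for each non-free $A$-module $N$.}
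\]
For free modules the two sides are equal. Fields satisfy $(\ast)$.

\begin{prop}\label{step}
Let $(A,\fm,k)$ be an Artinian Gorenstein local ring which is not a field. Let $\psi\colon A\to B$ be a ring map such that $B$ is self-injective (possibly zero) and $B\cong\fm/\soc A$ as $A$-modules. Then:
\begin{enumerate}[\rm(i)]
\item $\psi(\fm)=yB$ for some $y\in B$, and $B'=B/(0:_By)$ is self-injective.
\item If each local factor of $B'$ satisfies $(\ast)$, then so does $A$.
\end{enumerate}
\end{prop}

\begin{proof}
All lengths are taken over $A$. Denote the $A$-linear surjection $\fm\to\fm/\soc A\cong B$ by $x\mapsto\bar x$.

(i) Choose $u\in\fm$ with $\bar u=1$ and set $y=\psi(u)$. For $x\in\fm$ we have
\[
\psi(x)=\psi(x)\bar u=\overline{xu}=y\bar x .
\]
Thus $\psi(\fm)=yB$. As $B'\cong yB\subseteq B$, each local factor of $B'$ has simple socle.

(ii) Set $e=\ell(0:_By)$, so that
\begin{equation}\label{e1}
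\ell(A)=(e+2)+\ell(B').
\end{equation}
Let $N$ be a non-free $A$-module. The integer $\ell(A)\ell(\End_AN)-\ell(N)^2$ does not change when $N$ is replaced by $N\oplus A$. Hence we may assume $N=N_0\oplus k^{t}\neq0$, where neither $A$ nor $k$ is a direct summand of $N_0$. Put
\[
a=\ell(N_0/\fm N_0),\qquad b=\ell(\soc N_0),\qquad s=a+b .
\]
Composing a free cover with an injective hull, we write $N_0$ as the image of a map $d\colon A^a\to A^b$. The entries of $d$ lie in $\fm$, since $N_0$ has no free summand. Let $\bar d$ be the corresponding matrix over $B$, let $d'$ be its image over $B'$, and set
\[
N'=\im d',\qquad \rho=\ell(N'),\qquad p=\ell(\End_{B'}(N')).
\]
Both sides of the inequality in $(\ast)$ are quadratic in lengths. So its non-strict form holds for each local factor of $B'$, with lengths measured over $A$. Summing over the factors with the Cauchy-Schwarz inequality, we get
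\begin{equation}\label{e2}
\rho^2\leq p\cdot\ell(B').
\end{equation}

As $k$ is not a summand of $N_0$, we have $(\soc A)^b=\soc N_0\subseteq\fm N_0$. By (i), the image of $\fm N_0=d(\fm A^a)$ in $B^b$ is $y\cdot\im\bar d$, which is isomorphic to $N'$. Therefore
\begin{equation}\label{e3}
\ell(N_0)=s+\rho .
\end{equation}

\smallskip
\noindent\emph{Claim.} $\ell(\End_AN)>p+\dfrac{(s+t)^2}{e+2}$.

\noindent\emph{Proof of the claim.} Suppose first $N_0\neq0$. Let $\overline U$ be the image of $U(d)\subseteq\Mat_{b\times a}(\fm)$ in $\Mat_{b\times a}(B)$. It is an $A$-submodule of $U(\bar d)$, and $\ell(U(d))\leq ab+\ell(\overline U)$. We estimate $\ell(\overline U)$ in two ways.

The kernel of the surjection $U(\bar d)\to U(d')$ consists of matrices with entries in $0:_By$. Hence
\[
\ell(\overline U)\leq eab+\ell(U(d')).
\]
On the other hand, $\overline U$ is a quotient of $\Mat_a(A)\oplus\Mat_b(A)$ in which the pair $(1,-1)$ maps to zero, so it is generated by $a^2+b^2-1$ elements. Since $\fm\overline U\subseteq y\,U(\bar d)\cong U(d')$, we obtain
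\[
\ell(\overline U)\leq a^2+b^2-1+\ell(U(d')).
\]
By Lemma \ref{tangent} and \eqref{e3} we have $\ell(U(d'))=s\rho-p$ and $\ell(\End_AN_0)=s^2+s\rho-\ell(U(d))$. The two estimates thus become
\[
\ell(\End_AN_0)-p\geq s^2-(e+1)ab\qquad\text{and}\qquad\ell(\End_AN_0)-p\geq ab+1 .
\]
Adding $e+1$ times the second to the first yields $\ell(\End_AN_0)-p>s^2/(e+2)$. If $N_0=0$, both sides of this last inequality are zero, and $t>0$. In either case the claim follows from the equality $\ell(\End_AN)=\ell(\End_AN_0)+st+t^2$, because $e+2\geq2$.
\smallskip

Finally, \eqref{e1}, \eqref{e2}, \eqref{e3}, the Cauchy-Schwarz inequality and the claim give
\[
\ell(N)^2=(s+t+\rho)^2\leq\big((e+2)+\ell(B')\big)\Big(\frac{(s+t)^2}{e+2}+p\Big)<\ell(A)\,\ell(\End_AN).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Artin}]
We use induction on $\ell(A)$, and may assume $A$ is not a field. Write $A=T/J$ with $(T,\ft)$ Arf. Set $J'=(J:_T\ft)$, which is contained in $\ft$, and $H=\ft/J'$. Then $H$ is the maximal ideal of $A$ modulo its socle.

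By \ref{arf}, $\ft$ is a principal ideal of the blow-up $T'$. For $z\in J'$ and $c\in T'$ we have $cz\in\ft$ and $cz\,\ft\subseteq z\,\ft\subseteq J$. So $J'$ is an ideal of $T'$, and $H$ is a cyclic $T'$-module, say $H\cong B$ for a quotient ring $B$ of $T'$. Since $JH=0$, the ring $B$ is an $A$-algebra.

Multiplication in $T$ induces a pairing $H\times H\to A$ which satisfies $\langle cz,z'\rangle=\langle z,cz'\rangle$ for $c\in T'$. By the definition of $J'$, the resulting $B$-linear map $H\to\Hom_A(H,A)$ is injective. It is bijective because the two modules have the same length. Hence $B\cong\Hom_A(B,A)$ is self-injective.

Let $B'$ be as in Proposition \ref{step}. Its local factors are Artinian Gorenstein quotients of localizations of $T'$, which are Arf rings, and their lengths are less than $\ell(A)$. They satisfy $(\ast)$ by induction, and therefore so does $A$.
\end{proof}

\begin{prop}\label{lift}
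Let $R$ be a one-dimensional Gorenstein local ring with a parameter $x$ such that $R/xR$ satisfies $(\ast)$. Then Conjecture \ref{HWC} holds over $R$.
\end{prop}

\begin{proof}
Let $M$ be torsion-free of rank $r$ with $M\otimes_RM^{\ast}$ torsion-free. Set $A=R/xR$ and $N=M/xM$. As $\Ext^1_R(M,R)=0$, we have $M^{\ast}/xM^{\ast}\cong\Hom_A(N,A)$. Thus the reduction of $M\otimes_RM^{\ast}$ modulo $x$ is $N\otimes_A\Hom_A(N,A)$, whose $A$-dual is $\End_A(N)$. By \ref{mult},
\[
\ell(\End_AN)=r^2\ell(A)\qquad\text{and}\qquad\ell(N)=r\,\ell(A).
\]
So $(\ast)$ forces $N$ to be free over $A$. Since $x$ is regular on $M$, the module $M$ is free.
\end{proof}

For complex singularities, the next lemma is contained in the description of general hyperplane sections by Behnke and Christophersen \cite{BC}. We give a proof that works in general.

\begin{lem}\label{section}
Let $(S,\fn)$ be a rational surface singularity with $\fn=(x_1,\dots,x_m)$. Set $x=\sum t_ix_i\in S(t)$. Then $T=S(t)/(x)$ is an Arf ring.
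\end{lem}

\begin{proof}
Put $Y_1=Y\times_S\Spec S(t)$ and $\cL=\fn\cO_{Y_1}$. Let $D$ be the zero scheme of $x$, viewed as a section of the line bundle $\cL$. Over the open set where $x_j$ generates $\fn\cO_Y$, the equation of $D$ is $t_j+\sum_{i\neq j}(x_i/x_j)t_i$. It follows that $D$ is regular and contains no component of the closed fibre. So $D$ is proper and quasi-finite over $\Spec T$, and it is isomorphic to $\Spec T$ away from the closed point. Hence $D=\Spec C$, where $C$ is finite over $T$ and is a product of semilocal Dedekind domains. Moreover $\cL|_D$ is the invertible ideal $\fn\cO_D$.

Now take sections in $0\to\cO_{Y_1}\xrightarrow{x}\cL\to\cL|_D\to0$. The module $H^0(\cL)$ is a proper ideal of $S(t)$ containing $\fn$, so it equals $\fn S(t)$. Since $H^1(\cO_{Y_1})=0$, the map $T\to C$ carries the maximal ideal $\ft$ of $T$ isomorphically onto $\fn C$. Thus $C$ is a finite birational extension of $T$, and $\ft$ is an invertible ideal of $C$. Consequently $T'=C$ and $\ft T'=\ft$. As $C$ is regular, $T$ is Arf.
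\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}\,{\rm(i)}]
Let $x$ be as in Lemma \ref{section}. The ring $R_1=R\otimes_SS(t)$ is Gorenstein of dimension one and faithfully flat over $R$. Extension to $R_1$ preserves rank and depth, commutes with duals and tensor products, and reflects freeness. So it is enough to prove Conjecture \ref{HWC} over $R_1$. The coefficients of $x$ generate the maximal ideal of $R$, so $x$ is a non zero-divisor on $R_1$. As $R_1/xR_1$ is an Artinian Gorenstein quotient of the Arf ring $S(t)/(x)$, Theorem \ref{Artin} and Proposition \ref{lift} apply.
\end{proof}

\subsection*{The case of a principal ideal}
We keep the notation of \ref{rat}. Let $\cC$ be the class of vector bundles $\cE$ on $Y$ such that $H^1(\cE)=0$ and the dual $\cE^{\vee}$ is globally generated. It contains $\cO_Y$ and is closed under direct sums. For $\cE\in\cC$ set
\[
\delta_i(\cE)=-\deg(\det\cE|_{E_i})\geq0\qquad(1\leq i\leq n).
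\]
The class $\cC$ is familiar from the McKay correspondence, and the arguments in the following lemma go back to \cite{AV, Wu, VdB}; see also \cite{IW}.

\begin{lem}\label{bundles}
Assume $k$ is infinite.
\begin{enumerate}[\rm(i)]
\item If $\cE,\cE'\in\cC$ and $\delta_i(\cE)=\delta_i(\cE')$ for all $i$, then $\cE\oplus\cO_Y^{p}\cong\cE'\oplus\cO_Y^{q}$ for some $p,q$.
\item For each coherent sheaf $\cK$ with $H^1(\cK)=0$ there is a surjection $\cE\to\cK$ which is surjective on global sections, with $\cE\in\cC$ and $\delta_i(\cE)>0$ for all $i$.
\item Each first syzygy of a maximal Cohen-Macaulay $S$-module has the form $H^0(\cE)$ with $\cE\in\cC$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We may assume that the ranks $r$ and $r'$ of $\cE$ and $\cE'$ are positive. The closed fibre is a curve over an infinite field, and contains all closed points of $Y$. So a general section of a globally generated bundle of rank at least two vanishes nowhere. Applying this repeatedly to $\cE^{\vee}$ and dualizing, we get an exact sequence
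\[
0\to\det\cE\to\cE\to\cO_Y^{r-1}\to0,
\]
and similarly for $\cE'$. By \ref{rat}(ii), $\det\cE\cong\det\cE'$. The pushout of $\cE$ and $\cE'$ along this line bundle is an extension of $\cO_Y^{r'-1}$ by $\cE$, and also of $\cO_Y^{r-1}$ by $\cE'$. Both extensions split, since $H^1(\cE)=H^1(\cE')=0$.

(ii) Choose a surjection $\cA=\cO_Y(-m)^{a}\to\cK$ with $m,a\geq1$. Generators of the $S$-module $H^1(\cA)$ define an extension $0\to\cA\to\cE\to\cO_Y^{s}\to0$ with $H^1(\cE)=0$. The bundle $\cE^{\vee}$ is an extension of $\cA^{\vee}$ by $\cO_Y^s$, so it is globally generated because $H^1(\cO_Y)=0$. The map $\cA\to\cK$ extends to $\cE$ because $H^1(\cK)=0$. Adding copies of $\cO_Y$ to $\cE$ makes it surjective on global sections.

(iii) Let $0\to G\to S^b\to N\to0$ be exact with $N$ maximal Cohen-Macaulay, and let $\cN$ be $\pi^{\ast}N$ modulo torsion. The torsion-free module $H^0(\cN^{\vee\vee})$ contains $N$ and agrees with it on the punctured spectrum. As $N$ has depth two, $N=H^0(\cN)=H^0(\cN^{\vee\vee})$. Since $H^1(\cN)=0$, the finitely supported sheaf $\cN^{\vee\vee}/\cN$ has no nonzero section, so it is zero. Thus $\cN$ is reflexive, hence locally free. The kernel $\cE$ of $\cO_Y^b\to\cN$ lies in $\cC$ and has $H^0(\cE)=G$.
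\end{proof}

\begin{proof}[Proof of Theorem \ref{Surface}]
By \ref{rat}(v) we may assume $k$ is infinite. For an $S$-module $P$ put
\[
\varphi(P)=\ell(P\otimes_SX)-\rank(P)\,\ell(X),
\]
and for $\cE\in\cC$ put $\varphi(\cE)=\varphi(H^0(\cE))$. The function $\varphi$ is additive on direct sums and vanishes on free modules. By Lemma \ref{bundles}(i), each integral linear relation among the vectors $(\delta_i(\cE))_i$ also holds among the numbers $\varphi(\cE)$. So there are rational numbers $z_1,\dots,z_n$ such that
\begin{equation}\tag{\ref{Surface}.1}\label{linear}
\varphi(\cE)=\sum_iz_i\,\delta_i(\cE)\qquad\text{for all }\cE\in\cC .
\end{equation}
Set $Z=\sum z_iE_i$.

\smallskip
\noindent\emph{Claim.} $Z\cdot E\leq0$ for each component $E$ of the closed fibre.

\noindent\emph{Proof of the claim.} By Lemma \ref{bundles}(ii) there is $\cE_0\in\cC$ of negative degree on $E$. Let $\cT$ be the quotient of $\cE_0|_E$ by the subsheaf generated by its global sections. Then $\cT\neq0$, and $H^0(\cT)=0$ by \ref{rat}(i). In particular $\cT$ has no subsheaf of finite support, so it is torsion-free on $E$, of some rank $m>0$. Since $Y$ is a regular surface, the kernel $\cK$ of $\cE_0\to\cT$ is locally free. Moreover
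\[
\det\cK\cong(\det\cE_0)(-mE),\qquad H^0(\cK)=H^0(\cE_0),\qquad H^1(\cK)=0 .
\]
Choose $\cE_1\to\cK$ as in Lemma \ref{bundles}(ii), and let $\cE_2$ be its kernel. Then $H^1(\cE_2)=0$ and $\cE_2^{\vee}$ is a quotient of $\cE_1^{\vee}$, so $\cE_2\in\cC$. We obtain an exact sequence
\[
0\to H^0(\cE_2)\to H^0(\cE_1)\to H^0(\cE_0)\to0,
\]
together with equalities $\delta_i(\cE_1)=\delta_i(\cE_0)+\delta_i(\cE_2)+m\,E\cdot E_i$. Right exactness of $-\otimes_SX$ and \eqref{linear} now give
\[
0\leq\varphi(\cE_0)+\varphi(\cE_2)-\varphi(\cE_1)=-m\,Z\cdot E,
\]
as claimed.
\smallskip

By \ref{rat}(iv), either $Z=0$ or all $z_i$ are positive. Write $G=H^0(\cE)$ with $\cE\in\cC$, by Lemma \ref{bundles}(iii). Then \eqref{linear} shows $\varphi(G)\geq0$.

Suppose $\varphi(G)=0$ and $G$ is not free. By Lemma \ref{bundles}(i), some $\delta_i(\cE)$ is positive, so $Z=0$. Hence $\varphi$ vanishes on all first syzygies of maximal Cohen-Macaulay modules. For any $S$-module $P$, tensoring a syzygy sequence with $X$ gives
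\begin{equation}\tag{\ref{Surface}.2}\label{torphi}
\ell(\Tor_1^S(P,X))=\varphi(P)+\varphi(\Omega P).
\end{equation}
Taking $P=\Omega^3k$, we find $\Tor_4^S(k,X)=0$. So $\pd_S(X)<\infty$.
\end{proof}

Theorem \ref{Surface} yields a statement on pairs of modules, which is stronger than what Conjecture \ref{HWC} requires.

\begin{thm}\label{pairs}
Let $(S,\fn)$ be a rational surface singularity and let $R=S/(f)$ with $0\neq f\in\fn$. Let $L$ and $M$ be $R$-modules such that:
\begin{enumerate}[\rm(i)]
\item $L$ is a first syzygy of a torsion-free $R$-module (e.g., $L$ is the dual of a module).
\item $M$ is torsion-free and has rank.
\end{enumerate}
If $L\otimes_RM$ is torsion-free, then $\pd_S(L)<\infty$ or $\pd_S(M)<\infty$, and $\Tor_j^R(L,M)=0$ for all $j\geq1$.
\end{thm}

\begin{proof}
By (ii) there is an exact sequence $0\to M\to R^r\to X\to0$ with $\ell(X)<\infty$. The module $\Tor_1^R(L,X)$ has finite length and embeds in $L\otimes_RM$, so it is zero. By \ref{cor}, the map
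\begin{equation}\label{onto}
L\otimes_RX\to\Tor_1^S(L,X)
\end{equation}
is surjective. Choose an exact sequence $0\to G\to S^b\to L\to0$. Then $G$ is a maximal Cohen-Macaulay $S$-module of rank $b$, and
\begin{equation}\label{nonpos}
\ell(G\otimes_SX)-b\,\ell(X)=\ell(\Tor_1^S(L,X))-\ell(L\otimes_RX)\leq0 .
\end{equation}

By (i) there is an exact sequence $0\to L\to R^c\to L'\to0$ with $L'$ torsion-free. The kernel $N$ of $S^c\to L'$ is maximal Cohen-Macaulay over $S$, and is an extension of $L$ by the free module $fS^c$. Lifting $S^b\to L$ to $N$ gives a surjection $S^b\oplus fS^c\to N$ whose kernel is isomorphic to $G$. So Theorem \ref{Surface} applies to $G$. It shows that \eqref{nonpos} is an equality, and that $G$ is free or $\pd_S(X)<\infty$. Hence $\pd_S(L)<\infty$ or $\pd_S(M)<\infty$.

In either case $\Tor_j^S(L,X)\cong\Tor_{j-1}^S(G,X)=0$ for $j\geq2$; see \ref{fpd}. Equality in \eqref{nonpos} means that \eqref{onto} is bijective. Thus \ref{cor} gives $\Tor_2^R(L,X)=0$ and $\Tor_{j+1}^R(L,X)\cong\Tor_{j-1}^R(L,X)$ for $j\geq2$. Therefore $\Tor_j^R(L,M)\cong\Tor_{j+1}^R(L,X)=0$ for $j\geq1$.
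\end{proof}

At this point one could quote \cite[4.6]{Ce} to finish. We include the short direct argument.

\begin{proof}[Proof of Theorem \ref{Main}\,{\rm(ii)}]
Let $M$ be torsion-free with rank, and assume $M\otimes_RM^{\ast}$ is torsion-free. By Theorem \ref{pairs}, $\Tor_1^R(M^{\ast},M)=0$, and $M$ or $M^{\ast}$ has finite projective dimension over $S$. If $M$ does, then $\pd_S(M)\leq1$, so $M$ is the cokernel of an injective square matrix over $S$, and $M^{\ast}\cong\Ext^1_S(M,S)$ is the cokernel of its transpose. So $\pd_S(M^{\ast})<\infty$ in both cases. The exact sequence in \ref{tr} now shows that $\pd_S(\Tr M)\leq2$ and $\Tor_3^R(\Tr M,M)=0$.

By \ref{cor}, $\Tor_1^R(\Tr M,M)$ embeds in $\Tor_2^S(\Tr M,M)$. The latter is a submodule of a direct sum of copies of $M$, because $\pd_S(\Tr M)\leq2$. The former has finite length, because $M$ has rank. Hence $\Tor_1^R(\Tr M,M)=0$, and $M$ is free by \ref{tr}.
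\end{proof}

\section{Some corollaries of the main result}

We begin with monomial curves on toric surfaces. For arithmetic sequences, the case of two-generated monomial ideals in the next result is due to \cite{LOP}.

\begin{cor}\label{semigroup}
Let $k$ be a field and let $\Gamma$ be a symmetric numerical semigroup which is proportionally modular, or is generated by an arithmetic sequence. Then Conjecture \ref{HWC} holds over $k[\![\Gamma]\!]$.
\end{cor}

\begin{proof}
Suppose $\Gamma=\lambda(\sigma\cap\ZZ^2)$, where $\sigma$ is a two-dimensional strictly convex rational cone and $\lambda$ is an integral linear form which is positive on $\sigma\setminus\{0\}$. Then $k[\![\Gamma]\!]$ is a Gorenstein quotient of the toric, hence rational, surface singularity $k[\![\sigma\cap\ZZ^2]\!]$, and Theorem \ref{Main}(i) applies.

For $\Gamma=\langle a,a+d,\dots,a+nd\rangle$, take the cone spanned by $(1,0)$ and $(1,n)$, and $\lambda(i,j)=ia+jd$. A proportionally modular semigroup has the form $\ZZ\cap\bigcup_{i\geq0}[ip,iq]$ for rational numbers $0<p<q$; see \cite{RG}. In this case take $\sigma=\{(i,j):pi\leq j\leq qi\}$ and $\lambda(i,j)=j$.
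\end{proof}

\begin{cor}\label{invariants}
Let $k$ be a field, let $\Delta\subseteq\mathrm{GL}_2(k)$ be a finite group whose order is invertible in $k$, and let $h\in k[\![u,v]\!]$ be a nonzero semi-invariant non-unit. Set $R=(k[\![u,v]\!]/(h))^{\Delta}$. If $h$ is invariant, or if $R$ is Gorenstein, then Conjecture \ref{HWC} holds over $R$.
\end{cor}

\begin{proof}
The ring $S=k[\![u,v]\!]^{\Delta}$ is a rational surface singularity. Taking invariants is exact, so $R$ is a one-dimensional Cohen-Macaulay quotient of $S$, and $R=S/(h)$ when $h$ is invariant. Now use Theorem \ref{Main}.
\end{proof}

Proposition \ref{lift} only involves an Artinian reduction of $R$, so it can be used without reference to a surface. Recall that an Artinian local ring is \emph{stretched} if the square of its maximal ideal is principal.

\begin{cor}\label{stretched}
Let $R$ be a one-dimensional Gorenstein local ring with a parameter $x$ such that $R/xR$ is stretched, or is a quotient of an Arf ring. Then Conjecture \ref{HWC} holds over $R$.
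\end{cor}

\begin{proof}
By Proposition \ref{lift} and Theorem \ref{Artin}, we only need to show that a stretched Artinian Gorenstein local ring $(A,\fm)$ satisfies $(\ast)$. We use induction on $\ell(A)$. If $\fm\neq0=\fm^2$, apply Proposition \ref{step} with $B=0$.

If $\fm^2\neq0$, write $\fm^2=(uv)$ with $u,v\in\fm$. Then $\fm^3\subseteq\fm^2v$, so $\fm^3$ is principal. Hence $A/(0:\fm^2)\cong\fm^2$ is a principal ideal ring. Since $\fm/\soc A$ is a module over this ring, it is isomorphic to a product $B$ of its quotient rings. The ring $B$ is self-injective, and the local factors of each of its quotients are stretched Gorenstein rings of length less than $\ell(A)$. Proposition \ref{step} completes the induction.
\end{proof}

\begin{eg}
Let $R=Q/(f,g)$ be a one-dimensional complete intersection, where $(Q,\fq)$ is any three-dimensional regular local ring and $f\notin\fq^3$. After enlarging the residue field, a general $x\in\fq$ is a parameter of $R$, and $Q/(f,x)$ has multiplicity at most two, so it is Arf. Thus Conjecture \ref{HWC} holds over $R$.
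\end{eg}

We also record a rigidity property of the surface itself.

\begin{cor}
Let $S$ be a rational surface singularity, and let $N$ and $X$ be $S$-modules with $\ell(X)<\infty$. If $\Tor_j^S(N,X)=0$ for a single $j\geq4$, then $\pd_S(N)<\infty$ or $\pd_S(X)<\infty$.
\end{cor}

\begin{proof}
Theorem \ref{Surface} applies to $G=\Omega^{j-1}N$ and to $\Omega G$. By \eqref{torphi}, equality holds for both.
\end{proof}

\section{Appendix A: on the hypotheses of the main result}

Theorem \ref{Main} does not extend to all curves on rational surface singularities.

\begin{eg}\label{sharp}
Let $k$ be a field, $V=k[\![t]\!]$, and
\[
R=k[\![t^8,t^9,\dots,t^{13}]\!]=k+kt^8+\dots+kt^{13}+t^{16}V .
\]
This domain is a quotient of the rational surface singularity $k[\![u^5,u^4v,\dots,v^5]\!]$. Consider the fractional ideals
\[
I=(1,\,t^2,\,t+t^5)R\qquad\text{and}\qquad J=(1,\,t^3)R .
\]
We show that $I$ is not free and that $I\otimes_RI^{\ast}$ is torsion-free.

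Let $\fm$ be the maximal ideal of $R$. Then $\fm I=\fm J=t^8V$. So $I$ needs three generators, and
\[
I=k+kt^2+k(t+t^5)+t^8V,\qquad J=k+kt^3+t^8V .
\]
Let $w=\sum w_it^i\in R$. The condition $t^2w\in R$ says $w_0=w_{12}=w_{13}=0$. Given this, the condition $(t+t^5)w\in R$ says $w_9=w_{10}=0$. Hence $R:I=t^8J$, and $I^{\ast}\cong J$.

Set $\fc=R\cap t^{-3}R$. Tensoring the exact sequence $0\to\fc\to R^2\to J\to0$ with $I$ identifies the torsion submodule of $I\otimes_RJ$ with $(I\cap t^{-3}I)/\fc I$. For $\alpha,\beta,\gamma\in k$ we have
\[
t^3\big(\alpha+\beta t^2+\gamma(t+t^5)\big)\equiv\alpha t^3+\gamma t^4+\beta t^5\pmod{t^8V},
\]
and this lies in $I$ only if $\alpha=\beta=\gamma=0$. So $I\cap t^{-3}I=t^8V$. On the other hand, $\fc$ contains $t^8$, $t^9$, $t^{10}$ and $t^{13}$, so $\fc I$ contains elements of each of the orders $8,9,\dots,15$. By Nakayama's lemma over $k[\![t^8]\!]$, we get $\fc I=t^8V$. Thus the torsion submodule is zero.
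\end{eg}

\begin{rmk}
In Theorem \ref{pairs} it is not enough to assume that $L$ is torsion-free. Let $S$ be complete and not Gorenstein. Then $R=S/(f)$ is generically Gorenstein, and its canonical module $\omega$ has infinite projective dimension over $S$. By \cite[6.1]{Ce}, which builds on \cite[4.7]{HW}, there is an extension $M$ of $\omega$ by a free $R$-module such that $M\otimes_RM$ is torsion-free. This module is torsion-free with rank, and $\pd_S(M)=\infty$.
\end{rmk}

\section{Appendix B: on a question of Celikbas}

Let $R$ be a one-dimensional, generically Gorenstein, Cohen-Macaulay local ring with canonical module $\omega$, and set $M=\Tr\Omega\Tr\Omega\,\omega$. Since $M\otimes_RM$ is torsion-free, an isomorphism $M\cong M^{\ast}$ over a non-Gorenstein ring would contradict Conjecture \ref{HWC}. Celikbas \cite[6.3]{Ce} asked whether this can happen. The answer is negative.

\begin{prop}
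If $M\cong M^{\ast}$, then $R$ is Gorenstein.
\end{prop}

\begin{proof}
By the proof of \cite[6.1]{Ce}, the module $M\otimes_R\omega$ is torsion-free and, after adding a free summand to $M$, there is an exact sequence $0\to R^t\to M\to\omega\to0$. Write $(-)^{\dagger}=\Hom_R(-,\omega)$. Then $(M\otimes_R\omega)^{\dagger}\cong M^{\ast}\cong M$, so $M\otimes_R\omega\cong M^{\dagger}$.

Let $\tau$ be the minimal number of generators of $\omega$. As $M$ has rank $t+1$, the module $M\otimes_R\omega$ needs at least $(t+1)\tau$ generators. The exact sequence $0\to R\to M^{\dagger}\to\omega^t\to0$ shows that $1+t\tau$ generators suffice. Hence $\tau=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AV} M. Artin and J.-L. Verdier, \emph{Reflexive modules over rational double points}, Math. Ann. \textbf{270} (1985), 79--82.

\bibitem{BC} K. Behnke and J. A. Christophersen, \emph{Hypersurface sections and obstructions (rational surface singularities)}, Compositio Math. \textbf{77} (1991), 233--268.

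\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen-Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem{Ce} O. Celikbas, \emph{On the vanishing of theta invariant and a conjecture of Huneke and Wiegand}, arXiv preprint, May 2018.

\bibitem{CGI} L. W. Christensen, A. Gerko and S. B. Iyengar, \emph{Some non-principal rigid ideals in Gorenstein domains of dimension one}, arXiv:2608.21666.

\bibitem{GL} P. A. Garc\'ia-S\'anchez and M. J. Leamer, \emph{Huneke-Wiegand conjecture for complete intersection numerical semigroup rings}, arXiv:1211.4554.

\bibitem{HIW} C. Huneke, S. B. Iyengar and R. Wiegand, \emph{Rigid ideals in Gorenstein rings of dimension one}, Acta Math. Vietnam. \textbf{44} (2019), 31--49.

\bibitem{HW} C. Huneke and R. Wiegand, \emph{Tensor products of modules and the rigidity of Tor}, Math. Ann. \textbf{299} (1994), 449--476.

\bibitem{IW} O. Iyama and M. Wemyss, \emph{The classification of special Cohen-Macaulay modules}, Math. Z. \textbf{265} (2010), 41--83.

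\bibitem{LOP} M. Landeros, C. O'Neill, R. Pelayo, K. Pe\~na, J. Ren and B. Wissman, \emph{Families of numerical semigroups and a special case of the Huneke-Wiegand conjecture}, arXiv:2404.12519.

\bibitem{Li1} J. Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES \textbf{36} (1969), 195--279.

\bibitem{Li2} J. Lipman, \emph{Stable ideals and Arf rings}, Amer. J. Math. \textbf{93} (1971), 649--685.

\bibitem{Ph} S. Pham, \emph{A counterexample to the Huneke-Wiegand conjecture}, arXiv:2609.07615.

\bibitem{RG} J. C. Rosales and P. A. Garc\'ia-S\'anchez, \emph{Numerical semigroups}, Developments in Mathematics 20, Springer, 2009.

\bibitem{Ro} J. J. Rotman, \emph{An introduction to homological algebra}, Academic Press, 1979.

\bibitem{VdB} M. Van den Bergh, \emph{Three-dimensional flops and noncommutative rings}, Duke Math. J. \textbf{122} (2004), 423--455.

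\bibitem{Wu} J. Wunram, \emph{Reflexive modules on quotient surface singularities}, Math. Ann. \textbf{279} (1988), 583--598.

\bibitem{Ya} K. Yoshida, \emph{Tensor products of perfect modules and maximal surjective Buchsbaum modules}, J. Pure Appl. Algebra \textbf{123} (1998), 313--326.

\bibitem{Yo} Y. Yoshino, \emph{Cohen-Macaulay modules over Cohen-Macaulay rings}, London Math. Soc. Lecture Note Series 146, Cambridge University Press, 1990.

\end{thebibliography}

\end{document}
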